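\documentclass[aps,pra,onecolumn,longbibliography]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathcal R}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Ratios of Schatten Speeds in Quantum Dynamics: Sharp Bounds for All Pairs of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest and largest values of the speed ratio $\R_{p,q}=\|\partial_\phi\rho\|_p/\|\partial_\phi\rho\|_q$ over quantum-state tangents of rank at most $r$, for all $0<p<q<\infty$, together with all equality cases. This contains the recent bounds for $(p,q)=(1,2)$ and the Holevo--Utkin inequality, which gives the minimum when one exponent equals $2$. For $r\ge7$ the minimum is always attained at one of the spectra $(1,-1,0,\dots,0)$ and $(r-1,-1,\dots,-1)$. For $3\le r\le6$ this is false for some exponents. The maximum for odd $r$ has a closed form when $p\le1$, $p\ge2$ or $q\le4$. In all remaining cases the optimal constant is found by comparing two spectra, one of them fixed by the first root of an explicit scalar equation. Both extremal problems are governed by one function, whose shape follows from the complete monotonicity of a binomial coefficient. We deduce sharp bounds on R\'enyi effective ranks and optimal conversion factors for quantum speed limits.
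\end{abstract}

\maketitle

\section{Introduction}

The rate at which a quantum state changes can be measured in many norms, and results in metrology and on quantum speed limits depend on which one is used \cite{GessnerSmerzi2018,DeffnerCampbell2017}. For a differentiable family $\rho(\phi)$, each Schatten norm (a quasi-norm if $p<1$) defines a speed
\[
S_p(\phi)=\tfrac12\|\partial_\phi\rho(\phi)\|_p .
\]
The cases $p=1$ and $p=2$ are the trace speed and the Hilbert--Schmidt speed. To convert a statement about one speed into a statement about another, one needs the range of
\[
\R_{p,q}=\frac{S_p}{S_q}=\frac{\|X\|_p}{\|X\|_q},\qquad X=\partial_\phi\rho,\qquad 0<p<q .
\]
For arbitrary operators of rank at most $r$ this range is $[1,r^{1/p-1/q}]$. Tangents are Hermitian and have zero trace, which makes it smaller.

Two parts of this problem have been solved. Rangani Jahromi \cite{Jahromi2026} treated $(p,q)=(1,2)$ and showed that $\R_{1,2}^2$ lies between $2$ and $r$ for even $r$, and between $2$ and $r-1/r$ for odd $r$. Related comparisons of these two norms appear in Refs.~\cite{Rastegin2011,Coles2019}. In the language of real vectors with zero sum, Holevo and Utkin \cite{HolevoUtkin2026} conjectured that, when $p=2$ or $q=2$, the minimum is attained at
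\begin{equation}
(1,-1,0,\dots,0)\qquad\text{or}\qquad(r-1,-1,\dots,-1).
\label{eq:two}
\end{equation}
They proved the case $r=3$. The conjecture was settled by Zhang \cite{Zhang2026} and independently by Arulandu \cite{Arulandu2026}, who also proposed studying a wider family of such problems. The pair $(2,4)$ corresponds to the classical limits on sample kurtosis \cite{Cox2010}. In each of these sharp results one of the two norms is Euclidean, and the Holevo--Utkin inequality concerns only the minimum.

Our main result gives both extrema for every pair of exponents. For $\ell>0$ and $0\le w\le1$, put
\begin{equation}
f_\ell(w)=\frac{\bigl[(1+\ell w)^p+1+\ell w^p\bigr]^{1/p}}{\bigl[(1+\ell w)^q+1+\ell w^q\bigr]^{1/q}} .
\label{eq:f}
\end{equation}
For $p>1$, $p\ne2$, let $w_\ell$ be the smallest solution in $(0,1)$ of
\begin{equation}
\frac{1-w^{p-1}}{(1+\ell w)^{p-1}+w^{p-1}}=\frac{1-w^{q-1}}{(1+\ell w)^{q-1}+w^{q-1}},
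\label{eq:root}
\end{equation}
and let $w_\ell=1$ if there is none. We show that there are at most two solutions. For $r\ge3$ the minimum of $\R_{p,q}$ is
\begin{equation}
m_{p,q}(r)=
\begin{cases}
f_{r-2}(0), & p\le1,\\
\min\{f_{r-2}(0),\,f_{r-2}(1)\}, & 1<p\le2,\\
\min\{f_{r-2}(w_{r-2}),\,f_{r-2}(1)\}, & p>2 .
\end{cases}
\label{eq:m}
\end{equation}
The maximum is $M_{p,q}(r)=r^{1/p-1/q}$ for even $r$, and for $r=2k+1$ it is
\begin{equation}
M_{p,q}(r)=k^{1/p-1/q}\times
\begin{cases}
f_{1/k}(1), & p\le1,\\
\max\{f_{1/k}(w_{1/k}),\,f_{1/k}(1)\}, & 1<p<2,\\
\max\{f_{1/k}(0),\,f_{1/k}(1)\}, & p\ge2 .
\end{cases}
\label{eq:M}
\end{equation}

The general answer differs from what the Euclidean case suggests. The two spectra in Eq.~\eqref{eq:two} suffice for all exponents if and only if $r\ge7$. Moreover, for every odd $r\ge3$ there are exponents at which the maximizer has three distinct nonzero eigenvalues, in contrast with the two-valued maximizer of Ref.~\cite{Jahromi2026}.

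Our reduction of the minimum to one variable adapts the variational argument of Refs.~\cite{HolevoUtkin2026,Zhang2026}. The main new ingredients are a treatment of the one-variable problem for all $1<p<q$ and $\ell>0$ at once, and an exchange argument that reduces the maximum to the same function $f_\ell$.

Section~\ref{sec:prelim} fixes notation, and Sec.~\ref{sec:profile} determines the shape of $f_\ell$. Section~\ref{sec:lower} proves the lower bound, and Sec.~\ref{sec:pure} locates the threshold $r=7$. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:consequences} gives applications, and Secs.~\ref{sec:discussion} and \ref{sec:conclusion} close the paper.

\section{Preliminaries and realizability of spectra}
\label{sec:prelim}

Let $X\ne0$ be a traceless Hermitian operator on $\mathbb C^d$ of rank at most $r\le d$. By its \emph{spectrum} we mean the vector $x\in\mathbb R^r$ of its nonzero eigenvalues, padded with zeros. Then $\sum_ix_i=0$ and $\R_{p,q}=\|x\|_p/\|x\|_q$, where $\|x\|_s^s=\sum_i|x_i|^s$. Two spectra are \emph{equivalent} if they differ by a permutation and a nonzero real factor. The ratio is continuous and scale invariant, so it attains both extrema. For $r=2$ it equals $2^{1/p-1/q}$ identically. We assume $r\ge3$ and $0<p<q<\infty$ from now on.

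Two families of spectra, with $0\le w\le1$, will contain all nontrivial extremizers:
\begin{align}
x^-(w)&=\bigl(1+(r-2)w,\,-1,\,\underbrace{-w,\dots,-w}_{r-2}\bigr),
&\R_{p,q}&=f_{r-2}(w),\label{eq:xminus}\\
x^+(w)&=\bigl(\underbrace{1+\tfrac wk,\dots,1+\tfrac wk}_{k},\,\underbrace{-1,\dots,-1}_{k},\,-w\bigr),
&\R_{p,q}&=k^{1/p-1/q}f_{1/k}(w).\label{eq:xplus}
\end{align}
The second family is defined for $r=2k+1$.

Any traceless Hermitian $X$ is the tangent of a short segment $\rho_0+\phi X$ with $\rho_0>0$ \cite{Jahromi2026}. A standard zero-diagonal construction shows that unitary motion also suffices, so our bounds are sharp even for closed systems.

\begin{lemma}
Every traceless Hermitian $X$ equals $-i[G,\rho_0]$ for some full-rank state $\rho_0$ and some Hermitian $G$.
\end{lemma}

\begin{proof}
In the discrete Fourier transform of an eigenbasis of $X$, each diagonal entry of $X$ equals $\operatorname{Tr}X/d=0$. Take $\rho_0$ diagonal in this basis with distinct positive eigenvalues $\pi_j$, and set $G_{jj}=0$ and $G_{jl}=iX_{jl}/(\pi_l-\pi_j)$ for $j\ne l$.
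\end{proof}

We use two elementary facts. The first is Descartes' rule for exponential sums \cite{PolyaSzego}: a nonzero sum $\sum_jc_jt_j^{\,s}$ with $t_1>t_2>\dots>0$ has at most as many real zeros $s$ as the sequence $(c_j)$ has sign changes.

The second we call the \emph{turning-point criterion}. Suppose that a continuous function on an open interval has the same finite limit at both ends, stays strictly on one side of that limit, and takes each value at most twice. Then it is strictly monotone on each side of a single extremum. Indeed, each value strictly between the limit and the extreme value occurs on both sides of an extremum, hence exactly once on each side.

\section{One-parameter spectral profiles}
\label{sec:profile}

Throughout this section $1<p<q$. Define
\begin{equation}
g(t)=\sgn(t)\bigl(|t|^{q-1}-|t|^{p-1}\bigr),\qquad
t_*=\Bigl(\frac{p-1}{q-1}\Bigr)^{1/(q-p)},\qquad \lambda_*=g(-t_*)>0 .
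\label{eq:g}
\end{equation}
The odd function $g$ has $g'<0$ for $0<|t|<t_*$ and $g'>0$ for $|t|>t_*$. For $0\le\lambda\le\lambda_*$, the solutions of $g(t)=\lambda$ are therefore
\begin{equation}
a,\ -b,\ -c,\qquad 0\le c\le t_*\le b\le1\le a .
\label{eq:abc}
\end{equation}
All these inequalities are strict for $0<\lambda<\lambda_*$, where the roots depend analytically on $\lambda$. For $\lambda>\lambda_*$ there is no negative solution. As $\lambda$ runs from $0$ to $\lambda_*$, the quotient $c/b$ increases strictly from $0$ to $1$. We identify $w$ with $c/b$ and put
\[
L=\frac{a-b}{c},\qquad K_\ell(s,w)=\frac{1-w^{s-1}}{(1+\ell w)^{s-1}+w^{s-1}} .
\]
Note that $L$ does not depend on $\ell$.

\begin{lemma}
\label{lem:sign}
For $0<w<1$, the three numbers $f_\ell'(w)$, $K_\ell(q,w)-K_\ell(p,w)$ and $L-\ell$ have the same sign.
\end{lemma}

\begin{proof}
Let $N_s=(1+\ell w)^s+1+\ell w^s$. The identity
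$N_s=(1+\ell w)[(1+\ell w)^{s-1}+w^{s-1}]+1-w^{s-1}$ gives
\[
\partial_w\log N_s^{1/s}=\frac{\ell}{1+\ell w+K_\ell(s,w)} .
\]
Hence the first two signs agree. With $\tilde a=b+\ell c$ we have
\[
K_\ell(s,w)=\frac{b^{s-1}-c^{s-1}}{\tilde a^{s-1}+c^{s-1}} .
\]
Since $g(b)=g(c)=-\lambda$, the numerators for $s=p$ and $s=q$ are equal, and they are positive. The denominator for $s=p$ minus that for $s=q$ is $-g(\tilde a)-g(c)=\lambda-g(\tilde a)$. This has the sign of $a-\tilde a=c(L-\ell)$.
\end{proof}

To study $L$, set
\[
\theta=\frac{q-1}{p-1},\qquad \delta=\theta-1>0,\qquad (y_1,y_2,y_3)=(a^{p-1},-b^{p-1},-c^{p-1}).
\]
The $y_i$ are the real roots of $y|y|^\delta-y=\lambda$, and $\lambda_*=\delta\,\theta^{-\theta/\delta}$. For $0<\lambda<\lambda_*$ let
\begin{equation}
z_i=\delta\,\frac{dy_i}{d\lambda}=\frac{\delta}{\theta|y_i|^\delta-1},
\qquad\text{so that}\qquad z_3<-\delta<0<z_1<1<z_2 .
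\label{eq:z}
\end{equation}
The next lemma is the central step.

\begin{lemma}
\label{lem:Z}
On $(0,\lambda_*)$, the sum $Z=z_1+z_2+z_3$ is strictly decreasing if $\delta<2$, constant if $\delta=2$, and strictly increasing if $\delta>2$.
\end{lemma}

\begin{proof}
For $\kappa\ge0$ define
\[
H(\kappa)=\frac{\Gamma(1+\kappa+\kappa/\delta)}{\Gamma(1+\kappa)\,\Gamma(1+\kappa/\delta)}\,\lambda^\kappa .
\]
We first check that $H$ is completely monotone. This property of gamma ratios is known \cite{KarpPrilepkina,Alzer2018}, and we include the short argument. The integral formula for the trigamma function gives, for $\alpha>0$,
\[
\frac{d^2}{d\kappa^2}\log\Gamma(1+\alpha\kappa)=\int_0^\infty\chi_\alpha(s)e^{-\kappa s}\,ds,
\qquad \chi_\alpha(s)=\frac{s}{e^{s/\alpha}-1}.
\]
Because $\chi_\alpha/\alpha$ increases with $\alpha$, we have $\chi_{1+1/\delta}\ge\chi_1+\chi_{1/\delta}$. Thus $(\log H)''$ is completely monotone. The asymptotic formula $(\log\Gamma)'(1+t)=\log t+o(1)$ gives $(\log H)'(\infty)=\log(\lambda/\lambda_*)<0$. Consequently
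\[
-(\log H)'(\kappa)=\log\frac{\lambda_*}{\lambda}+\int_\kappa^\infty(\log H)''(t)\,dt
\]
is completely monotone, and $H(\kappa)\le(\lambda/\lambda_*)^\kappa$. A positive function whose negative logarithmic derivative is completely monotone is itself completely monotone, and so is a Laplace transform by Bernstein's theorem \cite{SSV}. As $H(0)=1$ and $H(\infty)=0$, there is a probability measure $\mu$ on $(0,\infty)$, depending on $\lambda$ and $\delta$, with
\begin{equation}
H(\kappa)=\int e^{-\kappa s}\,d\mu(s).
\label{eq:laplace}
\end{equation}

Next we express $Z$ through $H$. Let $Y(t)$ be the analytic solution of $Y=1+tY^\beta$ with $Y(0)=1$. The generalized binomial series \cite[Sec.~5.4]{GKP} states that, for small $|t|$,
\[
\sum_{j\ge0}\binom{\beta j}{j}t^j=\frac{1}{1-\beta+\beta/Y}.
\]
The equations for the three roots take this form with
\[
(Y,\beta,t)=\bigl(|y_1|^{-\delta},\tfrac\theta\delta,-\lambda\bigr),\qquad
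\bigl(|y_2|^{-\delta},\tfrac\theta\delta,\lambda\bigr),\qquad
\bigl(|y_3|/\lambda,\theta,\lambda^\delta\bigr).
\]
The corresponding sums are $z_1$, $z_2$ and $-z_3/\delta$. Hence
\[
z_1=\sum_{j\ge0}(-1)^jH(j),\qquad z_2=\sum_{j\ge0}H(j),\qquad z_3=-\delta\sum_{j\ge0}H(\delta j).
\]
These are power series in $\lambda$ or $\lambda^\delta$ that converge for $\lambda<\lambda_*$. By analyticity the identities hold on all of $(0,\lambda_*)$. So $Z$ is a difference of two Riemann sums of the same function, with steps $2$ and $\delta$:
\begin{equation}
Z=2\sum_{j\ge0}H(2j)-\delta\sum_{j\ge0}H(\delta j).
\label{eq:riemann}
\end{equation}
Termwise differentiation and Eq.~\eqref{eq:laplace} give $\lambda\,dZ/d\lambda=\Sigma(2)-\Sigma(\delta)$, where
\[
\Sigma(h)=h^2\sum_{j\ge1}jH(hj)=\int\frac{h^2}{4\sinh^2(hs/2)}\,d\mu(s)<\infty .
\]
For every $s>0$ the integrand is strictly decreasing in $h>0$. Therefore $dZ/d\lambda$ has the sign of $\delta-2$.
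\end{proof}

\begin{lemma}
\label{lem:L}
If $(p,q)=(2,4)$, then $L\equiv1$. Otherwise $L$ has the following properties on $0<w<1$.
\begin{enumerate}
\item[(i)] It is strictly monotone, or it is strictly monotone on each side of a single turning point. The turning point is a minimum if $p<2$ and a maximum if $p>2$, and it cannot occur if $p=2$.
\item[(ii)] On its last interval of monotonicity, $L<1$ if $L$ increases there, and $L>1$ if $L$ decreases there.
\item[(iii)] As $w\to0$, $L\to\infty$ if $p<2$, and $L\to0$ if $p>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a dot denote $\theta\lambda\,d/d\lambda$. From $\lambda/y_i=|y_i|^\delta-1$ and Eq.~\eqref{eq:z},
\begin{equation}
\frac{\dot y_i}{y_i}=1-z_i,\qquad \dot z_i=P(z_i),\qquad P(z)=z^3+(\delta-1)z^2-\delta z .
\label{eq:ode}
\end{equation}
The first of these equations gives
\[
\dot L=\frac{b(z_2-z_3)-a(z_1-z_3)}{(p-1)\,c}.
\]
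Thus $\dot L$ has the sign of
\[
D=\eta-\frac{\xi}{p-1},\qquad
\eta=\log\frac{z_2-z_3}{z_1-z_3},\qquad
\xi=\log\Bigl|\frac{y_1}{y_2}\Bigr|=(p-1)\log\frac ab .
\]
By Eq.~\eqref{eq:ode}, $\dot\xi=z_2-z_1>0$ and
\[
\dot\eta=\frac{P(z_2)-P(z_3)}{z_2-z_3}-\frac{P(z_1)-P(z_3)}{z_1-z_3}=(z_2-z_1)(Z+\delta-1).
\]
We may therefore use $\xi$ as the variable, and
\[
\frac{dD}{d\xi}=Z+\delta-1-\frac1{p-1}.
\]
By Lemma~\ref{lem:Z}, $D$ is strictly concave, affine or strictly convex in $\xi$, according as $\delta<2$, $\delta=2$ or $\delta>2$.

As $\lambda\to0$ we have $(z_1,z_2,z_3)\to(1,1,-\delta)$. Hence $\xi\to0$, $D\to0$ and $dD/d\xi\to(p-2)/(p-1)$. It follows that $D/\xi$ is strictly monotone or constant, with initial value $(p-2)/(p-1)$. It vanishes identically exactly when $p=2$ and $\delta=2$, that is, when $(p,q)=(2,4)$. This proves (i).

As $\lambda\to\lambda_*$, the roots $y_2$ and $y_3$ merge at a nondegenerate maximum of $y|y|^\delta-y$. So $z_2\to\infty$, $z_2/z_3\to-1$ and $\eta\to\log2$. Since $c/b\to1$, we also have $a/b\to1+L_*$, where $L_*$ is the final value of $L$. Hence
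\[
D\to\log\frac{2}{1+L_*}.
\]
If $L$ increases on its last interval, this limit is nonnegative and $L_*\le1$. If $L$ decreases there, then $L_*\ge1$. This proves (ii). If $D\equiv0$, the same limit gives $L\equiv1$.

Finally, $a-b\sim2\lambda/(q-p)$ and $c\sim\lambda^{1/(p-1)}$ as $\lambda\to0$, which gives (iii).
\end{proof}

\begin{proposition}
\label{prop:shape}
Let $1<p<q$. If $(p,q,\ell)=(2,4,1)$, then $f_\ell$ is constant. Otherwise Eq.~\eqref{eq:root} has at most two solutions in $(0,1)$, and the following hold on $[0,1]$.
\begin{enumerate}
\item[(a)] For $\ell\ge1$, every minimizer of $f_\ell$ lies in $\{0,1\}$ if $p\le2$, and in $\{w_\ell,1\}$ if $p>2$.
\item[(b)] For $\ell\le1$, every maximizer of $f_\ell$ lies in $\{0,1\}$ if $p\ge2$, and in $\{w_\ell,1\}$ if $p<2$.
\item[(c)] For $\ell\le1$, $p\le2$ and $q\le4$, the function $f_\ell$ is strictly increasing.
\end{enumerate}
\end{proposition}

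\begin{proof}
By Lemma~\ref{lem:sign}, $f'_\ell$ has the sign of $L-\ell$, and Eq.~\eqref{eq:root} is equivalent to $L=\ell$. For $(p,q)=(2,4)$ all claims follow from $L\equiv1$. For other pairs, Lemma~\ref{lem:L}(i) shows that $L=\ell$ has at most two solutions.

(a) Let $p\le2$. By (i), an interval on which $L$ increases is its last one, and by (ii), $L<1\le\ell$ there. So $L-\ell$ can vanish only where it passes from positive to negative values, and $f_\ell$ has no interior minimum. Now let $p>2$. By (iii), $f_\ell$ decreases strictly on $[0,w_\ell]$. By (i), a second critical point lies on the decreasing branch of $L$, so it is a strict local maximum.

(b) Let $p\ge2$. An interval on which $L$ decreases is its last one, and $L>1\ge\ell$ there. So $f_\ell$ has no interior maximum. Now let $p<2$. Then $f_\ell$ increases strictly on $[0,w_\ell]$. A second critical point lies on the increasing branch of $L$, so it is a strict local minimum.

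(c) Fix $w\in(0,1)$. The function $s\mapsto K_1(s,w)$ is positive on $(1,\infty)$ and tends to $0$ at both ends. By Descartes' rule it takes each value at most twice, so by the turning-point criterion it first increases and then decreases. Since $K_1(2,w)=K_1(4,w)=(1-w)/(1+2w)$, its maximum lies in $(2,4)$, and $K_1(q,w)\ge K_1(p,w)$. Lemma~\ref{lem:sign} gives $L\ge1\ge\ell$. Hence $f_\ell'\ge0$, with at most two zeros.
\end{proof}

\section{Universal lower bound}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $r\ge3$ and $0<p<q<\infty$. Every nonzero traceless Hermitian $X$ of rank at most $r$ satisfies
\[
\frac{\|X\|_p}{\|X\|_q}\ge m_{p,q}(r).
\]
If $(p,q,r)=(2,4,3)$, equality always holds. Otherwise equality holds if and only if the spectrum of $X$ is equivalent to $x^-(w)$, where $w$ is an argument listed in the applicable line of Eq.~\eqref{eq:m} at which the minimum is attained.
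\end{theorem}

\begin{proof}
First let $p\le1$. Scale $x$ so that its positive entries sum to $1$. Then $|x_i|\le1$ and $\|x\|_1=2$. If $q\ge1$, we have $\|x\|_p^p\ge2\ge\|x\|_q^q$. If $q<1$, we have $\|x\|_p^p\ge\|x\|_q^q\ge2$. In both cases $\R_{p,q}\ge2^{1/p-1/q}=f_{r-2}(0)$. Equality holds exactly when every $|x_i|$ is $0$ or $1$, that is, when $x$ is equivalent to $x^-(0)$.

Now let $p>1$, and let $x$ be a minimizer, scaled so that $\|x\|_p^p=\|x\|_q^q=:N$. The ratio is continuously differentiable, and $\partial_i\log\R_{p,q}=-g(x_i)/N$ at $x$. Stationarity on the hyperplane $\sum_ix_i=0$ gives $g(x_i)=\lambda$ for all $i$ and some $\lambda$. Replacing $x$ by $-x$ if necessary, we take $\lambda\ge0$. Some entry is negative, so $\lambda\le\lambda_*$, and all entries are among the roots \eqref{eq:abc}.

Suppose that two entries share a value $t$ with $|t|>t_*$. Replacing them by $t+\epsilon$ and $t-\epsilon$ changes $\log\R_{p,q}$ by
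\[
-\frac{g'(t)}{N}\,\epsilon^2+o(\epsilon^2),
\]
which is negative for small $\epsilon\neq0$. This is impossible. Thus $a$ occurs exactly once, and $-b$ occurs at most once unless $b=c=t_*$. Up to order, $x$ is $(a,-b,-c,\dots,-c)$ or $(a,-c,\dots,-c)$. Because its sum is zero, $x$ is equivalent to some $x^-(w)$. Proposition~\ref{prop:shape}(a) with $\ell=r-2$ now gives the bound and the equality cases.

For $(p,q,r)=(2,4,3)$, every spectrum is equivalent to some $x^-(w)$, and $f_1$ is constant.
\end{proof}

\begin{remark}
If $p=2$ or $q=2$, then $p\le2$, and Theorem~\ref{thm:lower} reduces to the inequality of Refs.~\cite{HolevoUtkin2026,Zhang2026,Arulandu2026}. That inequality was not used in the proof.
\end{remark}

\section{Pure-state and depolarizing families}
\label{sec:pure}

The endpoints of the family $x^-$ describe familiar motions. A moving pure state or qubit has a tangent of rank two \cite{Jahromi2026}, with spectrum equivalent to $x^-(0)$. The depolarizing family $(1-\phi)|\psi\rangle\langle\psi|+\phi I/r$ on $\mathbb C^r$ has a tangent with spectrum equivalent to $x^-(1)$. We now decide when these two motions account for every minimum.

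\begin{corollary}
\label{cor:seven}
Let $r\ge3$. The formula
\begin{equation}
m_{p,q}(r)=\min\left\{2^{1/p-1/q},\ \frac{[(r-1)^p+r-1]^{1/p}}{[(r-1)^q+r-1]^{1/q}}\right\}
\label{eq:closed}
\end{equation}
holds for all $0<p<q<\infty$ if and only if $r\ge7$. For $r\ge7$ and $p\ge2$, the minimum is the second entry. For $3\le r\le6$, the formula holds when $p\le2$ and fails when $2<p<q$ with $q$ sufficiently close to $2$.
\end{corollary}

\begin{proof}
Write $f=f_{r-2}$. The two entries in Eq.~\eqref{eq:closed} are $f(0)$ and $f(1)$, so Theorem~\ref{thm:lower} gives the formula for $p\le2$.

Let $h_s(x)$ be the Shannon entropy of the weights $|x_i|^s/\|x\|_s^s$. Since $\partial_s\log\|x\|_s=-h_s(x)/s^2$,
\[
\log\R_{p,q}=\int_p^q\frac{h_s(x)}{s^2}\,ds .
\]
We have $h_s(x^-(0))=\log2$ and
\[
h_2(x^-(1))=e_r:=\log\frac r{r-1}+\frac2r\log(r-1).
\]
The sign of $e_r-\log2$ is that of $(r/2)^r-(r-1)^{r-2}$, which is positive for $r=3,4,5,6$ and negative for $r=7$. Both terms of $e_r$ decrease for $r\ge7$, so it stays negative. By continuity in $s$, when $p$ and $q$ are both close to $2$ we have $f(0)<f(1)$ for $r\le6$, and $f(1)<f(0)$ for $r\ge7$.

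For $p>2$, the point $w=0$ is not a minimizer, by Proposition~\ref{prop:shape}(a). For $r\le6$ and $2<p<q$ close to $2$, we conclude that $m_{p,q}(r)<f(0)<f(1)$.

Now let $r\ge7$ and fix $w\in(0,1)$. Let $u$ and $v$ be $x^-(1)$ and $x^-(w)$, rescaled so that the positive entry is $1$, and put
\[
\varphi(s)=\log\frac{\|u\|_s}{\|v\|_s},\qquad\text{so that}\qquad
\log\frac{f(w)}{f(1)}=\varphi(q)-\varphi(p).
\]
Both vectors have $r-1$ negative entries with sum $-1$, and only in $u$ are these entries all equal. By strict convexity, $\varphi<0$ on $(1,\infty)$. Also, $\varphi$ tends to $0$ at both ends of this interval.

For $0<t<1$, the equation $\varphi(s)=\log t$ reads
\[
\sum_i|u_i|^s-\sum_i(t|v_i|)^s=0 .
\]
At most two bases in this exponential sum have a positive coefficient, and one of them is the largest base, $1$. There are thus at most three sign changes. One zero is $s=0$, so at most two zeros are positive. By the turning-point criterion, $\varphi$ first decreases and then increases on $(1,\infty)$.

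For $p=2$ and all $q$ slightly above $2$, we have $f(1)<f(0)$, so Theorem~\ref{thm:lower} gives $f(1)<f(w)$. This means $\varphi(q)>\varphi(2)$, and so the turning point is at most $2$. Hence $\varphi$ increases on $[2,\infty)$, and $f(1)<f(w)$ whenever $2\le p<q$. As $w\in(0,1)$ was arbitrary and $f$ is continuous, $m_{p,q}(r)=f(1)$.
\end{proof}

\section{Sharp maximum for even and odd rank}
\label{sec:upper}

\begin{theorem}
\label{thm:upper}
Let $r\ge3$ and $0<p<q<\infty$. Every nonzero traceless Hermitian $X$ of rank at most $r$ satisfies
\[
\frac{\|X\|_p}{\|X\|_q}\le M_{p,q}(r).
\]
Apart from the constant case $(p,q,r)=(2,4,3)$, equality is characterized as follows.
\begin{itemize}
\item For even $r$, it holds if and only if the spectrum is equivalent to $r/2$ copies of $1$ and $r/2$ copies of $-1$.
\item For odd $r$, it holds if and only if the spectrum is equivalent to $x^+(w)$, where $w$ is an argument listed in the applicable line of Eq.~\eqref{eq:M} at which the maximum is attained.
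\end{itemize}
\end{theorem}

\begin{proof}
The even case is H\"older's inequality with its equality condition. Let $r=2k+1$, and introduce
\[
V(t)=\frac{|t|^q}{q}-\frac{|t|^p}{p},\qquad E(x)=\sum_iV(x_i).
\]
For $x\ne0$, minimizing over the scale gives
\[
\min_{t>0}E(tx)=-\Bigl(\frac1p-\frac1q\Bigr)\R_{p,q}(x)^{pq/(q-p)} .
\]
So a maximizer of $\R_{p,q}$, suitably scaled, is a global minimizer of $E$ on the hyperplane $\sum_ix_i=0$. Fix such an $x$. The function $V$ is even, strictly decreasing on $[0,1]$ and strictly increasing on $[1,\infty)$.

\emph{Step 1: location of the entries.} Let $J=(-1,0]\cup(1,\infty)$. Slightly decreasing an entry in $J$ lowers $V$, and so does slightly increasing an entry in $-J$. Hence there are no indices $i\ne j$ with $x_i\in J$ and $x_j\in-J$.

If some entry is zero, all others must be $\pm1$, and $x$ is equivalent to $x^+(0)$. This cannot happen for $p\le1$, because replacing two entries $(1,0)$ by $(1+\epsilon,-\epsilon)$ changes $E$ by $-\epsilon^p/p+o(\epsilon^p)$.

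In Steps 2 and 3 we assume that no entry is zero. After an overall change of sign, no entry lies in $-J$. Thus the positive entries are at least $1$, and the negative entries lie in $[-1,0)$.

\emph{Step 2: there are exactly $k$ positive entries.} Let $n$ be their number. The zero-sum condition gives $n\le r-n$, so $n\le k$. Suppose that $n\le k-1$. Choose a negative entry $-t$ and replace it by $t\in(0,1]$. This leaves $E$ unchanged and makes the sum $2t>0$. Now move all other entries simultaneously and linearly from $x_i$ toward $\sgn x_i$. At the end of this path the sum is
\[
t+n-(r-n-1)=t+2n-2k<0 .
\]
The sum therefore vanishes at an intermediate point. At least one entry moves, and each moving entry strictly lowers $V$. This contradicts the minimality of $E(x)$, so $n=k$. In particular, each positive entry is at most $(k+1)-(k-1)=2$.

\emph{Step 3: the values of the entries.} Let $p\le1$. We claim that
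\[
V''(t)=t^{p-2}\bigl[(1-p)-(1-q)t^{q-p}\bigr]>0\qquad(0<t\le2).
\]
This is clear for $q\ge1$. For $q<1$ it follows from $2^{q-p}\le1+q-p<(1-p)/(1-q)$. By strict convexity, the positive entries are all equal, and so are the negative entries. Hence $x$ is equivalent to $x^+(1)$, which proves the theorem for $p\le1$.

Let $p>1$. Then $V'=g$, and stationarity gives $g(x_i)=\lambda$ for all $i$. By Step 1, $0\le\lambda\le\lambda_*$. In the notation of Eq.~\eqref{eq:abc}, the $k$ positive entries equal $a$, and each negative entry is $-b$ or $-c$. If $0<c<t_*$, then $V$ is strictly concave near $-c$, so $-c$ occurs at most once. If $c=t_*$, then $b=c$. Thus at least $k$ of the $k+1$ negative entries equal $-b$, and $x$ is equivalent to some $x^+(w)$.

For $p>1$ we have shown that every maximizer is equivalent to some $x^+(w)$ with $0\le w\le1$. Equation~\eqref{eq:xplus} and Proposition~\ref{prop:shape}(b) with $\ell=1/k$ finish the proof.
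\end{proof}

\begin{corollary}
\label{cor:odd}
Let $r=2k+1\ge3$. If $p\le1$, $p\ge2$ or $q\le4$, then
\begin{equation}
M_{p,q}(r)=\max\left\{(r-1)^{1/p-1/q},\ \frac{[k(k+1)^p+(k+1)k^p]^{1/p}}{[k(k+1)^q+(k+1)k^q]^{1/q}}\right\}.
\label{eq:Mclosed}
\end{equation}
The maximum is the second entry if $p\le1$, or if $p\le2$ and $q\le4$. For each $1<p<2$ and all sufficiently large finite $q$, the formula fails, and the maximizer has three distinct nonzero eigenvalues.
\end{corollary}

\begin{proof}
The two entries are the values of $\R_{p,q}$ at $x^+(0)$ and $x^+(1)$. The first two assertions follow from Theorem~\ref{thm:upper} and Proposition~\ref{prop:shape}(c). Let $1<p<2$ and $\ell=1/k$. As $q\to\infty$, we have $f_\ell(0)^p\to2$ and $f_\ell(1)^p\to1+(1+\ell)^{1-p}<2$. So $w=1$ is not a maximizer for large $q$. By Proposition~\ref{prop:shape}(b), the maximizer is $w_\ell\in(0,1)$.
\end{proof}

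\begin{remark}
At $(p,q)=(1,2)$ the second entry of Eq.~\eqref{eq:Mclosed} is $\sqrt{r-1/r}$, the bound of Ref.~\cite{Jahromi2026}. The constants for the operator norm are the limits of $m_{p,q}$ and $M_{p,q}$ as $q\to\infty$, because $\|x\|_\infty\le\|x\|_q\le r^{1/q}\|x\|_\infty$.
\end{remark}

\section{Physical consequences: effective ranks and speed limits}
\label{sec:consequences}

\subsection{R\'enyi effective ranks}

For $\alpha>0$, $\alpha\ne1$, define
\[
r_\alpha=\Bigl[\sum_i\bigl(|x_i|/\|x\|_1\bigr)^\alpha\Bigr]^{1/(1-\alpha)} .
\]
The effective rank of Ref.~\cite{Jahromi2026} is $r_2$, and the limit $\alpha\to1$ is the entropic effective rank of Ref.~\cite{RoyVetterli2007}.

\begin{proposition}
A nonzero tangent of rank at most $r$ satisfies the sharp bounds
\[
2\le r_\alpha\le
\begin{cases}
r, & r\ \text{even},\\[4pt]
\left[\dfrac{(r-1)^{1-\alpha}+(r+1)^{1-\alpha}}{2}\right]^{1/(1-\alpha)}, & r\ \text{odd}.
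\end{cases}
\]
\end{proposition}

\begin{proof}
We have $r_\alpha=\R_{1,\alpha}^{\alpha/(\alpha-1)}$ for $\alpha>1$ and $r_\alpha=\R_{\alpha,1}^{\alpha/(1-\alpha)}$ for $\alpha<1$. In both cases the power is positive and the smaller exponent is at most $1$. It remains to evaluate $r_\alpha$ on the extremal spectra given by Theorems~\ref{thm:lower} and \ref{thm:upper} for $p\le1$.
\end{proof}

For odd $r$ the ceiling is a power mean of the neighboring even integers. The value $r-1/r$ is their harmonic mean, and $\alpha\to1$ gives their geometric mean $\sqrt{r^2-1}$.

\subsection{Quantum speed limits}

Let $1\le p<q$, and consider a $C^1$ path of states on $[0,\tau]$ whose tangents have rank at most $r$. Put $D_s=\frac12\|\rho(\tau)-\rho(0)\|_s$, and let $\overline{S_s}$ be the time average of $S_s$. The triangle inequality gives $D_s\le\tau\,\overline{S_s}$ for $s\ge1$. Combining it with $m_{p,q}S_q\le S_p\le M_{p,q}S_q$, we obtain for every nonconstant path
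\[
\tau\ge\frac{D_p}{M_{p,q}(r)\,\overline{S_q}},\qquad
\tau\ge\frac{m_{p,q}(r)\,D_q}{\overline{S_p}} .
\]
Neither constant can be improved, since a short segment $\rho_0+\phi X$ with the corresponding extremal $X$ gives equality.

\section{Discussion}
\label{sec:discussion}

The two extremal problems are level-set problems for the same function $L$. The minimum uses the level $r-2\ge1$, and the maximum for odd $r$ uses the level $2/(r-1)\le1$. Lemma~\ref{lem:L} shows that $p=2$ separates two kinds of behavior: interior minimizers require $p>2$, while interior maximizers require $1<p<2$ and $q>4$. Neither condition can hold when one exponent equals $2$. This explains why such extremizers do not arise in comparisons with the Hilbert--Schmidt norm.

The role of pure states also depends on the exponents. They minimize the ratio whenever $p\le1$. For $p>2$ they never do, once tangents of rank three are allowed.

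We have not found closed expressions for the boundaries of the regions of exponents in which the interior spectra are optimal. For given $(p,q,r)$, the question is decided by Eq.~\eqref{eq:root} and one comparison. The bounds are also state independent, and a prescribed state or a restricted set of generators may allow stronger ones.

\section{Conclusion}
\label{sec:conclusion}

Equations~\eqref{eq:m} and \eqref{eq:M} give the optimal constants between any two Schatten speeds under any bound on the rank of the tangent, and Theorems~\ref{thm:lower} and \ref{thm:upper} identify all extremal spectra. The Holevo--Utkin form of the minimum extends to all exponents exactly from $r=7$ on. The maximum for odd $r$ can require a third eigenvalue. Since the proofs use only the spectrum, the same constants apply to differences of density operators and to real vectors with zero sum.

\appendix

\section{Explicit three-dimensional example}

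The failure of Eq.~\eqref{eq:Mclosed} can be checked by hand for a qutrit. Take $(p,q)=(3/2,6)$, so that
\[
\R_{p,q}^6=\frac{\bigl(\sum_i|x_i|^{3/2}\bigr)^4}{\sum_ix_i^6}.
\]
The endpoint spectra $(1,-1,0)$ and $(2,-1,-1)$ give
\[
\R_{p,q}^6=8\qquad\text{and}\qquad
\R_{p,q}^6=\frac{16(17+12\sqrt2)}{66}<\frac{16\cdot34}{66}<8.25 .
\]
The traceless spectrum $(25,-16,-9)$ has $\sum_i|x_i|^{3/2}=125+64+27=216$, and therefore
\[
\R_{p,q}^6=\frac{216^4}{25^6+16^6+9^6}=\frac{2\,176\,782\,336}{261\,449\,282}>8.3 .
\]
It exceeds both endpoint values. By Theorem~\ref{thm:upper}, the maximizer is $x^+(w_1)$ with $0<w_1<1$.

\end{document}
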